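\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cd}{\operatorname{cd}}

\begin{document}
\title[Zassenhaus dimensions of Galois groups]{The Zassenhaus dimensions of all finitely generated maximal pro-$p$ Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the maximal pro-$p$ Galois group of a field containing a primitive $p$-th root of unity, and suppose that $G$ has finite rank $d$. Using Pstr\k{a}gowski's proof of the Elementary Type Conjecture, we determine exactly which sequences occur as $c_n(G)=\dim_{\F_p}G_{(n)}/G_{(n+1)}$. There are $2^{d-1}$ of them if $p$ is odd, and twice the $d$-th Pell number if $p=2$. We deduce explicit formulas, asymptotics and sharp bounds for $c_n(G)$, and the list of Hilbert functions of the corresponding Milnor rings modulo $p$. The number of initial terms needed to determine the whole sequence is $d^{1/2+o(1)}$.
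\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$. The Zassenhaus filtration of a pro-$p$-group $G$ is the fastest descending sequence of closed subgroups $G=G_{(1)}\supseteq G_{(2)}\supseteq\cdots$ such that
\[
[G_{(i)},G_{(j)}]\subseteq G_{(i+j)}\quad\text{and}\quad G_{(i)}^p\subseteq G_{(pi)}.
\]
When $G$ is finitely generated, its subquotients have finite dimensions
\[
c_n(G)=\dim_{\F_p}G_{(n)}/G_{(n+1)},
\]
and $c_1(G)$ is the rank $d(G)$, the least number of generators. We are interested in the case where $G=G_F(p)$ is the Galois group of the maximal $p$-extension of a field $F$. The numbers $p^{c_n(G)}$ are then the degrees of the steps in a canonical tower of extensions of $F$. \emph{Throughout, $F$ contains a primitive $p$-th root of unity and $F^\times/(F^\times)^p$ is finite}; the second condition says that $G_F(p)$ is finitely generated.

Min\'a\v{c}, Rogelstad and T\^an \cite{MRT} computed $c_n(G)$ for free groups, Demushkin groups and several kinds of free products. They also showed that $c_1$ and $c_2$ single out the free groups among the groups $G_F(p)$, and the SAP and superpythagorean fields among the Pythagorean fields. Their work leads to three questions. Which sequences $(c_n)$ come from fields? What does such a sequence say about the field? How many of its terms must one know? We answer the first question completely, and use the answer to treat the other two.

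The sequence $(c_n(G))$ is encoded in the Hilbert--Poincar\'e series $P_G(t)$ of the graded group algebra. Our main result, Theorem~\ref{thm:main}, states that the series of the groups $G_F(p)$ are \emph{exactly} those given by
\begin{equation}\label{eq:intro}
\frac1{P_G(t)}=1-t\sum_{i=0}^{k-1}b_i(1-t)^i-\frac{t}{1+t}\sum_{i=0}^{k}\epsilon_i(1-t)^i,
\end{equation}
where $k\ge0$, the $b_i$ are positive integers, $\epsilon_i\in\{0,1\}$, and all $\epsilon_i$ vanish if $p$ is odd. These parameters are unique. For $p=2$ the $\epsilon_i$ are the binary digits of the number of orderings of $F$. When all $\epsilon_i$ vanish, $k$ is the cohomological dimension of $G$.

In Corollary~\ref{cor:count} we count the sequences of each rank, and in Corollary~\ref{cor:milnor} we list the possible Hilbert functions of Galois cohomology. Theorem~\ref{thm:growth} shows that either $c_n(G)=0$ whenever $n$ is not a power of $p$, or $c_n(G)\sim\alpha^n/n$ with $\alpha\ge(1+\sqrt5)/2$. Theorem~\ref{thm:bounds} gives the best possible upper and lower bounds for $c_n(G)$ in terms of the rank and the cohomological dimension. Finally, Theorem~\ref{thm:determine} shows that two terms are far from enough in general, but that far fewer than $d$ will do. In rank $d$ the first $O(\sqrt{d\log d})$ terms determine the sequence, and this is optimal up to a factor of order $\log d$.

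The arithmetic input is the Elementary Type Conjecture of Efrat, recently proved by Pstr\k{a}gowski \cite{Ps}. It builds $G_F(p)$ from a few basic groups by two operations. Many different constructions give the same series, and our contribution is a normal form for the series, together with its consequences. The graded algebras of groups of elementary type and their Koszul duals were studied in \cite{MPQT}. When all $\epsilon_i$ vanish, the polynomials in \eqref{eq:intro} are, up to the sign of $t$, the clique polynomials of chordal graphs, whose description by positive coefficients $b_i$ is found in \cite{HHMTZ}. The model groups of Section~5 are among the right-angled Artin groups of \cite{SZ}. Our method is confined to finite rank. It does not settle the Koszul duality problem mentioned in \cite{MRT} for arbitrary fields.

Section 2 collects the rules for computing Hilbert--Poincar\'e series and the results that we quote from Galois theory. Section 3 contains the classification. In Section 4 we derive formulas and asymptotics. Section 5 treats groups of finite cohomological dimension, and Section 6 the number of terms that determine the sequence.

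\section{Hilbert--Poincar\'e series}

In this section all groups are finitely generated pro-$p$-groups. We write $*$ for the free pro-$p$ product and $S_m$ for the free pro-$p$-group of rank $m$. Let $I$ be the augmentation ideal of $\F_p[[G]]$, let $I^n$ be its closed $n$-th power, and put
\[
P_G(t)=\sum_{n\ge0}\dim_{\F_p}(I^n/I^{n+1})\,t^n.
\]

\begin{thm}[Jennings--Lazard; {\cite[Theorem 12.16]{DDMS}}]\label{thm:JL}
We have
\[
P_G(t)=\prod_{n\ge1}\left(\frac{1-t^{np}}{1-t^n}\right)^{c_n(G)}.
\]
\end{thm}

In particular, the numbers $c_1(G),\dots,c_N(G)$ and the class of $P_G$ modulo $t^{N+1}$ determine each other. We define $W_G\in\Z[[t]]$ and a new variable $s$ by
\[
\frac1{P_G}=1-tW_G,\qquad s=1-t.
\]
The value of $W_G$ at $t=0$ is $d(G)$.

\begin{lem}\label{lem:free}
We have $W_{G_1*G_2}=W_{G_1}+W_{G_2}$.
\end{lem}

\begin{proof}
This restates the identity $1/P_{G_1*G_2}=1/P_{G_1}+1/P_{G_2}-1$ of \cite[Lemma 2.2]{MRT}.
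\end{proof}

Given a continuous homomorphism $\theta\colon G\to1+p\Z_p$, we write $\Z_p\rtimes_\theta G$ for the semidirect product in which $gag^{-1}=a^{\theta(g)}$, where $a$ is a generator of $\Z_p$.

\begin{lem}\label{lem:semi}
Let $G'=\Z_p\rtimes_\theta G$. Then $P_{G'}=P_G/(1-t)$. Equivalently, $W_{G'}=1+sW_G$.
\end{lem}

\begin{proof}
Put $T=a-1$. Every element of $\F_p[[G']]$ is uniquely a convergent sum $\sum_{i\ge0}T^i\lambda_i$ with $\lambda_i\in\F_p[[G]]$. Let $J_n$ be the closed subspace defined by $\lambda_i\in I^{n-i}$ for all $i<n$, and let $I'$ be the augmentation ideal of $\F_p[[G']]$. Clearly $J_n\subseteq(I')^n$ and $TJ_n\subseteq J_{n+1}$.

For $g\in G$ we have $gTg^{-1}=(1+T)^{\theta(g)}-1\in T+T^2\F_p[[T]]$, since $\theta(g)\equiv1\pmod p$. Hence
\[
(g-1)T^i\in T^i(g-1)+T^{i+1}\F_p[[T]]\,g,
\]
and so $(g-1)J_n\subseteq J_{n+1}$. Thus $G'$ preserves each $J_n$ and acts trivially on $J_n/J_{n+1}$. This gives $I'J_n\subseteq J_{n+1}$, and by induction $(I')^n=J_n$. Therefore
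\[
(I')^n/(I')^{n+1}\simeq\bigoplus_{j=0}^nI^j/I^{j+1},
\]
which proves the first formula. The second follows from $(1-t)(1-tW_G)=1-t(1+sW_G)$.
\end{proof}

\begin{examples}\label{ex:basic}
\mbox{}
\begin{enumerate}
\item The trivial group has $W=0$, and $S_m$ has $W=m$.
\item For $p=2$, the group $C_2$ of order $2$ has $P=1+t$, so $W=1/(2-s)$.
\item An infinite Demushkin group of rank $d\ge2$ has $1/P=1-dt+t^2$ by \cite[Section 5]{MRT}, so $W=(d-1)+s$.
\item If $C_2$ acts on $\Z_2^m$ by inversion, then $\Z_2^m\rtimes C_2$ has $P=(1+t)/(1-t)^m$. The formula in Subsection 4.3 of the preprint of \cite{MRT} has an extra factor: the value of $c_n$ given there for $n$ not a power of $2$ should be $0$.
\end{enumerate}
\end{examples}

A \emph{cyclotomic pair} is a pro-$p$-group $G$ together with a continuous homomorphism $\theta\colon G\to1+p\Z_p$. The group $G_F(p)$ forms such a pair with its cyclotomic character. We use the following result in a slightly weaker form than the original, which also restricts the Demushkin groups that occur.

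\begin{thm}[Pstr\k{a}gowski; {\cite[Theorem 1.3]{Ps}}]\label{thm:ETC}
The cyclotomic pair of $F$ is obtained in finitely many steps from basic pairs by the following operations.
\begin{enumerate}
\item From $(G_1,\theta_1)$ and $(G_2,\theta_2)$ form $G_1*G_2$, with the character extending $\theta_1$ and $\theta_2$.
\item From $(G,\theta)$ form $\Z_p\rtimes_\theta G$, with the character inflated from $\theta$.
\end{enumerate}
In a basic pair the group is trivial, or $\Z_p$, or an infinite Demushkin group, or else $p=2$ and the pair is $C_2$ with its nontrivial character.
\end{thm}

For the converse direction, let $\mathcal A$ be the class of finitely generated pro-$p$-groups that are absolute Galois groups of fields of characteristic $0$. Such a field $K$ contains a primitive $p$-th root of unity $\zeta$, because $[K(\zeta):K]$ is a power of $p$ dividing $p-1$. So every member of $\mathcal A$ has the form $G_F(p)$.

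\begin{lem}\label{lem:realize}
The class $\mathcal A$ contains the trivial group and $\Z_p$, and it contains $C_2$ if $p=2$. It is closed under finite free products. If $G\in\mathcal A$, then $\Z_p\rtimes_\theta G\in\mathcal A$ for some $\theta$.
\end{lem}

\begin{proof}
The fields $\mathbb C$ and $\mathbb R$ give the trivial group and $C_2$. Closure under free products is due to Efrat and Haran \cite[Proposition 1.3]{EH}. If $K$ has characteristic $0$ and absolute Galois group $G$, then $\bigcup_{p\nmid m}K((x^{1/m}))$ has absolute Galois group $\Z_p\rtimes_\theta G$, where $\theta$ is the cyclotomic character. Taking $K=\mathbb C$ gives $\Z_p$.
\end{proof}

\section{Maximal pro-$p$ Galois groups}

\subsection{Types}

\begin{defn}
A \emph{type} is a tuple of integers $\tau=(b_0,\dots,b_{k-1};e)$ with
\[
k\ge0,\qquad b_0,\dots,b_{k-1}\ge1,\qquad 0\le e<2^{k+1},
\]
where we require $e=0$ if $p$ is odd. We write $e=\sum_{i=0}^k\epsilon_i2^i$ with $\epsilon_i\in\{0,1\}$, and put
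\[
W_\tau=\sum_{i=0}^{k-1}b_is^i+\frac1{2-s}\sum_{i=0}^k\epsilon_is^i.
\]
The \emph{rank} of $\tau$ is $\sum b_i+\sum\epsilon_i$, the value of $W_\tau$ at $t=0$.
\end{defn}

\begin{lem}\label{lem:types}
\mbox{}
\begin{enumerate}
\item The value of the polynomial $(2-s)W_\tau$ at $s=2$ is $e$, and $W_\tau$ determines $\tau$.
\item If $\tau=(b_0,\dots,b_{k-1};e)$, then $1+sW_\tau=W_{\tau'}$ for the type $\tau'=(1,b_0,\dots,b_{k-1};2e)$.
\item For any two types $\tau_1,\tau_2$ there is a type $\tau$ with $W_{\tau_1}+W_{\tau_2}=W_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion is immediate. So $W_\tau$ determines the digits $\epsilon_i$, and hence the polynomial $\sum b_is^i$.

(2) This follows from the definition, since $2e<2^{k+2}$.

(3) The sum has the form
\begin{equation}\label{eq:expr}
\sum_{i=0}^{k-1}b_is^i+\frac1{2-s}\sum_{i=0}^k\ell_is^i
\end{equation}
with integers $b_i\ge1$ and $\ell_i\ge0$, where $k$ is the larger of the two lengths. Suppose that some $\ell_i\ge2$. We carry a digit by means of the identity
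\[
\frac{2s^i}{2-s}=s^i+\frac{s^{i+1}}{2-s}.
\]
That is, we lower $\ell_i$ by $2$ and raise $b_i$ and $\ell_{i+1}$ by $1$. If $i=k$, this creates the terms $b_k=\ell_{k+1}=1$, and $k$ increases by one. The result again has the form \eqref{eq:expr}, and $\sum\ell_i$ has decreased. After finitely many steps every $\ell_i$ is $0$ or $1$. If $p$ is odd, all $\ell_i$ are zero from the start.
\end{proof}

We say that a pro-$p$-group $G$ \emph{has type} $\tau$ if $W_G=W_\tau$. This is the same as equation \eqref{eq:intro}.

\subsection{The classification}

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item Let $F$ be a field containing a primitive $p$-th root of unity, such that $G=G_F(p)$ is finitely generated. Then $G$ has a unique type $(b_0,\dots,b_{k-1};e)$.
\item If $p=2$, then $e$ is the number of orderings of $F$.
\item If $e=0$, then $k=\cd G$.
\item Every type is the type of a pro-$p$-group which is the absolute Galois group of a field of characteristic $0$.
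\end{enumerate}
\end{thm}

\begin{proof}
For (1)--(3) we use induction on a construction of $G$ as in Theorem~\ref{thm:ETC}.

(1) By Examples~\ref{ex:basic}, the trivial group, $\Z_p$, an infinite Demushkin group of rank $d$, and $C_2$ have the types
\[
(\,;0),\qquad(1;0),\qquad(d-1,1;0),\qquad(\,;1).
\]
By Lemmas~\ref{lem:free}, \ref{lem:semi} and \ref{lem:types}, both operations preserve the property of having a type, and the type is unique.

(2) The orderings of $F$ correspond bijectively to the conjugacy classes of involutions in $G_F(2)$; see \cite{Be}. We show that there are $e$ such classes, and that $\theta(\sigma)=-1$ for every involution $\sigma$. This is clear for the basic pairs, since all of them except $C_2$ are torsion-free. By Lemma~\ref{lem:types}, the number $e$ is additive under the first operation and doubles under the second.

Every involution of $G_1*G_2$ is conjugate into a factor \cite{HR}. The retractions onto $G_1$ and $G_2$ show that distinct classes of involutions of the factors remain distinct in $G_1*G_2$. So the number of classes is additive, and the assertion on $\theta$ persists.

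Since $\theta=-1$ on the involutions of $G$, the involutions of $\Z_2\rtimes_\theta G$ are exactly the elements $a^x\sigma$, with $x\in\Z_2$ and $\sigma$ an involution of $G$. The character is $-1$ on all of them. For $y\in\Z_2$ and $g\in G$ we have
\[
(a^yg)(a^x\sigma)(a^yg)^{-1}=a^{2y+\theta(g)x}\,g\sigma g^{-1}.
\]
Hence the classes are indexed by the class of $\sigma$ and the parity of $x$, and their number doubles.

(3) If $e=0$, then $C_2$ does not occur in the construction, by the rules for $e$ just used. For the other basic pairs $k=\cd G$. Under the first operation both $k$ and $\cd$ become the maximum of their values on the factors. Under the second operation both increase by one; see \cite[Sections 3.3 and 4.1]{NSW}.

(4) Let $\tau=(b_0,\dots,b_{k-1};e)$. We construct a group of type $\tau$ in $\mathcal A$ by induction on the rank, using Lemma~\ref{lem:realize}. If $k=0$, we take the trivial group or $C_2$. If $k\ge1$, then one of the following cases applies.
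\begin{enumerate}
\item[(a)] If $b_0\ge2$, we take $\Z_p*H$, where $H\in\mathcal A$ has type $(b_0-1,b_1,\dots,b_{k-1};e)$.
\item[(b)] If $e$ is odd, we take $C_2*H$, where $H\in\mathcal A$ has type $(b_0,\dots,b_{k-1};e-1)$.
\item[(c)] If $b_0=1$ and $e$ is even, we take $\Z_p\rtimes_\theta H$, where $H\in\mathcal A$ has type $(b_1,\dots,b_{k-1};e/2)$.
\end{enumerate}
In each case the type of $H$ has smaller rank, and the new group has type $\tau$ by Lemmas~\ref{lem:free} and \ref{lem:semi}. Note that the group constructed is infinite whenever $k\ge1$.
\end{proof}

Let $\Pi_d$ denote the Pell numbers, defined by $\Pi_0=0$, $\Pi_1=1$ and $\Pi_{d+1}=2\Pi_d+\Pi_{d-1}$.

\begin{cor}\label{cor:count}
Let $d\ge1$. The groups $G_F(p)$ of rank $d$ give exactly $2^{d-1}$ sequences $(c_n)_{n\ge1}$ if $p$ is odd, and exactly $2\Pi_d$ sequences if $p=2$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:JL} and \ref{thm:main} we must count the types of rank $d$. Those with $e=0$ are the $2^{d-1}$ compositions of $d$. For $p=2$, the generating function of all types by rank is
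\[
\sum_{k\ge0}\Bigl(\frac y{1-y}\Bigr)^k(1+y)^{k+1}=\frac{1-y^2}{1-2y-y^2}=1+2\sum_{d\ge1}\Pi_d\,y^d.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:milnor}
If $G_F(p)$ has type $(b_0,\dots,b_{k-1};e)$, then for $n\ge1$
\[
\dim_{\F_p}K_n^M(F)/p=\sum_{i=0}^{k-1}b_i\binom i{n-1}+\sum_{i=0}^k\epsilon_i\sum_{j=0}^{n-1}\binom ij.
\]
As the type varies, these are exactly the Hilbert functions of the rings $K^M_*(F)/p$.
\end{cor}

\begin{proof}
Put $h_G(t)=\sum_n\dim H^n(G,\F_p)\,t^n$. By the norm residue theorem of Rost and Voevodsky, $K^M_*(F)/p\simeq H^*(G_F(p),\F_p)$; see \cite[Section 1]{Ps}. For the basic pairs, $h_G(-t)=1/P_G(t)$. Also $h_{G_1*G_2}=h_{G_1}+h_{G_2}-1$. The Hochschild--Serre spectral sequence of $\Z_p\rtimes_\theta G$ has two rows, each equal to $H^*(G,\F_p)$, and it degenerates because the extension splits. So the second operation multiplies $h_G$ by $1+t$. It follows that $h_G(-t)=1/P_G(t)$ for $G=G_F(p)$. Now we expand \eqref{eq:intro} and apply Theorem~\ref{thm:main}.
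\end{proof}

\begin{rmks}
(1) Theorem~\ref{thm:main} is a complete numerical test: a sequence $(c_n)$ comes from a field if and only if the corresponding $W$ equals some $W_\tau$. For instance, if $1/P_G=1-dt+rt^2$ with $r\ge1$, then $W_G=(d-r)+rs$, and the test is passed exactly when $r\le d-1$.

(2) The type does not determine the group. A Demushkin group of rank $d\ge3$ has the same type as $\Z_p^2*S_{d-2}$. Also, both $C_2*C_2*C_2*C_2$ and $\Z_2*(\Z_2^2\rtimes C_2)$, with $C_2$ acting by inversion, have type $(2,1;4)$. The first is the group of a Pythagorean SAP field, whereas the second has infinite abelianization and so comes only from non-Pythagorean fields. Thus the restriction to Pythagorean fields in the characterization of SAP fields in \cite[Subsection 4.3]{MRT} cannot be dropped, even if all the $c_n$ are known.
\end{rmks}

\section{Formulas and asymptotics}

Let $G=G_F(p)$ have type $\tau=(b_0,\dots,b_{k-1};e)$. Put $\delta=0$ if $e=0$, and $\delta=1$ otherwise. Then $(1+t)^\delta(1-tW_\tau)$ is an integral polynomial with constant term $1$. We factor it as $\prod_j(1-\alpha_jt)$ and define
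\[
w_n=\frac1n\sum_{m\mid n}\mu(n/m)\Bigl(\sum_j\alpha_j^m-\delta(-1)^m\Bigr).
\]

\begin{prop}\label{prop:formula}
For $n=p^vm$ with $p\nmid m$, we have $c_n(G)=w_m+w_{pm}+\dots+w_{p^vm}$.
\end{prop}

\begin{proof}
The coefficient of $t^m/m$ in $\log P_G$ is $\sum_j\alpha_j^m-\delta(-1)^m$. So the formula is a case of \cite[Theorem 2.9]{MRT}.
\end{proof}

We call $\tau$ \emph{exceptional} if all $b_i=1$ and $e\in\{0,2^k\}$.

\begin{thm}\label{thm:growth}
\mbox{}
\begin{enumerate}
\item If $\tau$ is exceptional, then $c_1(G)=k+\delta$, $c_{p^v}(G)=k$ for $v\ge1$, and $c_n(G)=0$ for all other $n$.
\item Otherwise there are an algebraic integer $\alpha\ge(1+\sqrt5)/2$ and a positive number $\beta<\alpha$ such that
\[
c_n(G)=\frac{\alpha^n}n+O(\beta^n).
\]
If $e=0$, then $\alpha\ge2$. Both lower bounds for $\alpha$ are attained, the first for $p=2$.
\end{enumerate}
\end{thm}

\begin{proof}
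(1) Here $P_G=(1+t)^\delta/(1-t)^k$, and we apply Theorem~\ref{thm:JL}.

(2) We claim that $P_G$ has a unique pole $\rho$ of least absolute value, that this pole is simple, and that $0<\rho\le(\sqrt5-1)/2$, with $\rho\le1/2$ if $e=0$. We may replace $G$ by the group constructed in the proof of Theorem~\ref{thm:main}(4). Since $\tau$ is not exceptional, $k\ge1$.

In case (c) of that proof, $P_G=P_H/(1-t)$ and the type of $H$ is not exceptional. The claim then follows by induction on the rank.

In cases (a) and (b), $G=H_1*H_2$, where $H_1$ is $\Z_p$ or $C_2$ and $H_2$ is infinite. By Lemma~\ref{lem:free},
\[
P_G=\frac{P_{H_1}P_{H_2}}{1-u},\qquad u=(P_{H_1}-1)(P_{H_2}-1).
\]
All coefficients of the series of an infinite group are at least $1$. So, coefficientwise, $u\ge t^2/(1-t)$, and $u\ge t^2/(1-t)^2$ if $e=0$. Let $R\le1$ be the radius of convergence of $u$. Since $u\ge t(P_{H_i}-1)$, both series $P_{H_i}$ converge for $|t|<R$.

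The function $u$ is rational with nonnegative coefficients, so it increases from $0$ to $\infty$ on $[0,R)$. Hence $u(\rho)=1$ for a unique $\rho\in(0,R)$, and $u'(\rho)>0$. The lower bounds for $u$ give the stated upper bounds for $\rho$. The coefficients of $t^2$ and $t^3$ in $u$ are positive, so the triangle inequality shows that $u(t)\ne1$ whenever $|t|\le\rho$ and $t\ne\rho$. Since $P_{H_1}(\rho)P_{H_2}(\rho)>0$, the claim follows.

Thus exactly one $\alpha_j$ equals $\alpha=1/\rho>1$, and all others are smaller in absolute value. Proposition~\ref{prop:formula} gives the asymptotic formula, since all terms coming from proper divisors of $n$ contribute $O(n\alpha^{n/2})$. The groups $C_2*\Z_2$ and $S_2$ attain the two bounds.
\end{proof}

The ranks of the subgroups $G_{(n)}$ are computed in \cite{MRT} for free groups and Demushkin groups. In general the type gives their leading term. We put $b_0=0$ if $k=0$.

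\begin{prop}\label{prop:gradient}
We have
\[
\lim_{n\to\infty}\frac{d(G_{(n)})-1}{[G:G_{(n)}]}=b_0+\frac{\epsilon_0}2-1.
\]
\end{prop}

\begin{proof}
The right-hand side is $\gamma(G):=W_G|_{s=0}-1$. By induction on the construction of $G$, we prove the formula with $(G_{(n)})$ replaced by any descending sequence of open normal subgroups $U$ with trivial intersection.

The cases of the trivial group, $C_2$ and $\Z_p$ are clear. For a Demushkin group of rank $d$ we use $d(U)=[G:U](d-2)+2$; see \cite[Theorem 3.9.15]{NSW}. For $G=G_1*G_2$, the Kurosh subgroup theorem \cite[Theorem 4.2.1]{NSW} gives
\[
\frac{d(U)-1}{[G:U]}=1+\sum_{i=1}^2\frac{d(U\cap G_i)-1}{[G_i:U\cap G_i]},
\]
which agrees with $\gamma(G)=1+\gamma(G_1)+\gamma(G_2)$.

Finally let $G=A\rtimes_\theta H$ with $A=\Z_p$, so that $\gamma(G)=0$. If $\bar U$ is the image of $U$ in $H$, then
\[
0\le d(U)-1\le d(\bar U)\le d(H)[H:\bar U],\qquad[G:U]=[A:A\cap U][H:\bar U].
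\]
Since $[A:A\cap U]\to\infty$, the limit is $0$.
\end{proof}

\section{Groups of finite cohomological dimension}

Here we consider types with $e=0$. By Theorem~\ref{thm:main}, these cover all fields when $p$ is odd, and the fields without orderings when $p=2$. For a sequence $b=(b_0,\dots,b_{k-1})$ of positive integers, define a model group recursively by
\[
M(\,)=1,\qquad M(b_0,\dots,b_{k-1})=S_{b_0-1}*\bigl(\Z_p\times M(b_1,\dots,b_{k-1})\bigr).
\]
It has type $(b;0)$ by Lemmas~\ref{lem:free} and \ref{lem:semi}.

\begin{lem}\label{lem:dominance}
Let $b$ and $b'$ have the same length $k$ and the same sum. Suppose that
\[
b_0+\dots+b_j\ge b'_0+\dots+b'_j\quad\text{for all }j.
\]
Then $c_n(M(b))\ge c_n(M(b'))$ for all $n$. Equality for $n=2$ implies $b=b'$.
\end{lem}

\begin{proof}
Suppose that $b\ne b'$, and let $j$ be the first index with $b_j\ne b'_j$. Then $j\le k-2$ and $b_j>b'_j\ge1$. Let $b''$ be obtained from $b$ by moving one unit from $b_j$ to $b_{j+1}$. The hypothesis still holds for $b''$ and $b'$, and finitely many such moves lead from $b$ to $b'$.

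Put $H=M(b_{j+1},\dots,b_{k-1})$. There is an epimorphism
\[
\Z_p*(\Z_p\times H)\twoheadrightarrow\Z_p\times(\Z_p*H)=\Z_p\times M(b_{j+1}+1,b_{j+2},\dots,b_{k-1}).
\]
Free and direct products preserve epimorphisms, so $M(b'')$ is a quotient of $M(b)$. An epimorphism maps each Zassenhaus subgroup onto the corresponding one, whence $c_n(M(b))\ge c_n(M(b''))$.

The coefficient of $t^2$ in $1/P_{M(b)}$ is $\sum ib_i$, and each move raises it by one while preserving $c_1$. So each move lowers $c_2$ by one.
\end{proof}

\begin{thm}\label{thm:bounds}
Let $G=G_F(p)$ have rank $d$ and finite cohomological dimension $k\ge1$. Then for all $n$
\[
c_n(\Z_p^{k-1}\times S_{d-k+1})\ \le\ c_n(G)\ \le\ c_n(\Z_p^k*S_{d-k}).
\]
For all $1\le k\le d$, each bound is attained by a field for all $n$ at once. If either bound is an equality for $n=2$, then it is an equality for every $n$.
\end{thm}

\begin{proof}
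The group $G$ is torsion-free. By Theorem~\ref{thm:main} it has a type $(b;0)$ of length $k$ and rank $d$, so $c_n(G)=c_n(M(b))$. The outer groups are $M(1,\dots,1,d-k+1)$ and $M(d-k+1,1,\dots,1)$. These two sequences have the smallest and the largest possible partial sums. Now we apply Lemma~\ref{lem:dominance} and Theorem~\ref{thm:main}(4).
\end{proof}

\section{Determination by finitely many dimensions}

Let $N_p(d)$ be the least positive integer $N$ with the following property: if two groups $G_F(p)$ and $G_{F'}(p)$ of rank $d$ have the same $c_1,\dots,c_N$, then they have the same $c_n$ for all $n$. By the classification, this is a question about integral polynomials with a zero of high order at $s=1$, as in the Prouhet--Tarry--Escott problem. We need the following bound.

\begin{thm}[Borwein--Erd\'elyi--K\'os; {\cite[Theorem 4.1]{BEK}}]\label{thm:BEK}
There is an absolute constant $C_0$ such that every complex polynomial $\sum_{j=0}^ma_js^j$ with $|a_j|\le1$ and $a_0\ne0$ vanishes at $s=1$ to order at most $C_0\sqrt{m(1-\log|a_0|)}$.
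\end{thm}

\begin{thm}\label{thm:determine}
There is an absolute constant $C$ such that, for every prime $p$ and every $d\ge3$,
\[
\sqrt{\frac{2d}{\log_2d}}-1\ <\ N_p(d)\ \le\ C\sqrt{d\log d}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:JL}, groups of types $\tau$ and $\tau'$ have the same $c_1,\dots,c_N$ if and only if
\begin{equation}\label{eq:cong}
W_\tau\equiv W_{\tau'}\pmod{t^N}.
\end{equation}

We first prove the upper bound. For a type of rank $d$, the polynomial $(2-s)W_\tau\in\Z[s]$ has degree at most $d$. Its coefficients are $2b_i-b_{i-1}+\epsilon_i$, where $b_{-1}=b_k=0$, and they lie between $-d$ and $2d$. Let $\tau\ne\tau'$ be types of rank $d$ satisfying \eqref{eq:cong}. By Lemma~\ref{lem:types}(1),
\[
f(s)=(2-s)(W_\tau-W_{\tau'})
\]
is a nonzero integral polynomial. It has degree at most $d$, its coefficients are at most $3d$ in absolute value, and it vanishes to order at least $N$ at $s=1$. We divide $f$ by $3d$ and by the largest power of $s$ that divides it. The constant term of the result has absolute value at least $1/(3d)$. Theorem~\ref{thm:BEK} now gives
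\[
N\le C_0\sqrt{d(1+\log3d)},
\]
and the upper bound follows.

For the lower bound we use the classical pigeonhole argument for the Prouhet--Tarry--Escott problem. Consider the $2^{d-1}$ types of rank $d$ with $e=0$. All of them come from fields. For such a type
\[
W_\tau=d+\sum_{j\ge1}(-1)^jm_jt^j,\qquad m_j=\sum_ib_i\binom ij,\qquad0\le m_j<d^{j+1}.
\]
Hence the number of classes of these $W_\tau$ modulo $t^N$ is at most
\[
\prod_{j=1}^{N-1}d^{j+1}=d^{N(N+1)/2-1}.
\]
For $N=N_p(d)$ the classes are pairwise distinct, so $d^{N(N+1)/2}\ge d\,2^{d-1}>2^d$. Therefore $(N+1)^2>2d/\log_2d$.
\end{proof}

\begin{ex}
The Galois groups $\Z_p*\Z_p^3$ and $\Z_p\times S_3$ have types $(2,1,1;0)$ and $(1,3;0)$. Their functions $W$ differ by $(1-s)^2$, and their series are
\[
\frac1{1-4t+3t^2-t^3}\qquad\text{and}\qquad\frac1{1-4t+3t^2}.
\]
So they have the same $c_1$ and $c_2$, but different $c_3$ and different cohomological dimensions.
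\end{ex}

\end{document}
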